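\documentclass[journal,letterpaper,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\boldc}{\mathbf{c}}
\newcommand{\boldm}{\mathbf{m}}
\newcommand{\boldu}{\mathbf{u}}
\newcommand{\boldv}{\mathbf{v}}
\newcommand{\boldw}{\mathbf{w}}
\newcommand{\boldx}{\mathbf{x}}
\newcommand{\boldy}{\mathbf{y}}
\newcommand{\boldz}{\mathbf{z}}

\begin{document}
\title{Capacity Achieving Torn Paper Codes Without Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
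The torn paper channel cuts a binary word at random and returns the pieces in
no particular order. Liu and Raviv, and in parallel Xu and Wang, showed that
its capacity $e^{-\alpha}$ is achieved by structured codes. Their decoders
align fragments in several levels, each with its own length threshold and its
own random linear code, and $e^{-\alpha}$ emerges as the limit of a Riemann sum
over the levels.

We give a simpler proof that the capacity is achieved efficiently, using a
decoder which aligns no fragments. The codeword is a randomly shifted array
whose columns belong to a single Reed--Solomon code. To extend a row, the
decoder searches the fragments for the last $(1+o(1))\log n$ bits that it has
recovered in that row, and reads the symbol which follows them. The relevant
window is uncut with probability tending to $e^{-\alpha}$, and this probability
is the rate. The analysis consists of one union bound for false matches and one
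application of Hoeffding's inequality. It also shows that encoding and decoding
take $n\operatorname{polylog}(n)$ time, in place of $O(n^3)$, and that the
error probability is $n^{-\Omega(\log n)}$.
\end{abstract}

\section{Introduction}

Suppose that a long line of text has been torn into small pieces, and that we
know how it begins. A natural way to read on is to find a piece which shows the
last few words that we know, and to see what comes next. This works until we
reach a tear. If, however, we read from many starting points at once, and the
next letters at these points form a codeword of an error-correcting code, then
the points which are not at a tear can supply the letters for those which are.
This paper shows that this procedure is an optimal method of \emph{torn paper
coding}.

The torn paper channel was introduced by Shomorony and Vahid~\cite{SV} as a
model for strand breaks in DNA storage. It cuts a word of length $n$ between
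every two adjacent bits independently with probability $p_n$. They proved that
if $p_n\log n\to\alpha$ then the capacity is $e^{-\alpha}$, using a random
codebook with no efficient decoder. They also gave an efficient scheme of lower
rate, in which a known pilot sequence reveals the positions of long fragments.
Liu and Raviv first improved its rate~\cite{LRlocal}, and then reached the
capacity with $O(n^3)$ encoding and decoding time by recycling decoded bits as
further pilots~\cite{LR}. Xu and Wang~\cite{XW} reached the capacity in
parallel by the same principle, and theirs is the simplest earlier proof that
we know. Variants of the channel with lost or noisy
fragments~\cite{RVS,LRnoisy} and with adversarial cuts~\cite{BMYY} have been
studied as well; we consider only the original model.

We prove the main result of~\cite{LR}, namely its Theorem~2 together with the
running time in its Proposition~1, using a different and simpler code. The
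change is in the shape of the set of known bits. In~\cite{LR,XW} this set is
spread periodically over the codeword and becomes denser from level to level.
Hence every level faces a different channel, and one must follow the fragment
lengths through all the levels. In our code the known bits form long
\emph{contiguous} runs, which grow at their right ends. Every step then faces
the same channel: a symbol can be read if a window of about $\log n$ bits is
uncut, which happens with probability about
$(1-p_n)^{\log n}\approx e^{-\alpha}$.

Several ingredients are borrowed. The random shift comes from~\cite{SV}, and we
apply it to the entire word, zero pilots included, as in~\cite{XW}. Using
decoded data as a pilot is the idea of~\cite{LR,XW}. Coding across many strings
at a common position, and decoding one position after another, is the basis of
the geno-weaving scheme of Wang and Guruswami for unordered DNA
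strands~\cite{WG}; there, too, the code rate varies with the position.
Extending a string through overlaps, with repeats as the obstacle, is classical
in sequence assembly (see, e.g.,~\cite{MBT}). Our contribution is the
combination of these ideas, under which a single code of a single rate
suffices.

Section~\ref{sec:problem} defines the channel, reviews the earlier proofs, and
states the two textbook facts that we use. Section~\ref{sec:array} describes
the array structure. Sections~\ref{sec:encoding} and~\ref{sec:decoding} give
the encoder and the decoder, and Section~\ref{sec:analysis} establishes
reliability, rate, and running time.

\section{Problem Definition and Previous Results}\label{sec:problem}

\subsection{The torn paper channel}

Logarithms are binary, $[a]\triangleq\{1,\ldots,a\}$, and $\|$ denotes
concatenation. For an interval $\mathcal I\subseteq[n]$, we write
$\boldx[\mathcal I]$ for the corresponding substring of $\boldx\in\{0,1\}^n$.

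On input $\boldx$, the channel places a cut in each of the $n-1$ gaps between
adjacent bits with probability $p_n$, independently of the other gaps and of
$\boldx$. Its output is the multiset of the resulting fragments, each of which
keeps its orientation. Throughout,
\[
p_n\log n\xrightarrow[n\to\infty]{}\alpha\in[0,\infty).
\]
A code $\cC\subseteq\{0,1\}^n$ has rate $R(\cC)=\frac1n\log|\cC|$, and
$P_e(\cC)$ is the probability that its decoder fails to recover a uniformly
chosen message.

\subsection{The multilevel methods of Liu--Raviv and Xu--Wang}

Both methods divide the positions into levels by their residues. Once a
fraction $\theta$ of the positions is known, almost all fragments longer than
about $(\log n)/\theta$ can be aligned, and they are used to decode the next
level. The construction of~\cite{LR} starts this process with a De Bruijn
sequence, markers, and run-length constraints, whereas~\cite{XW} needs only a
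random shift. Both proofs then take four steps.
\begin{enumerate}
\item The fraction of bits in long fragments concentrates around
$(1+\alpha/\theta)e^{-\alpha/\theta}$, by~\cite[Lemma~6]{SV}, and the same is
shown to hold within each level.
\item Fragments with more than one consistent placement have total length
$o(n)$.
\item The erasure pattern of each level is independent of the random matrix of
that level, and the relevant submatrix has full rank with high probability.
\item The rates of the levels are tuned separately, and their weighted sum is
compared with $\int_0^1(1+\alpha/\theta)e^{-\alpha/\theta}\,d\theta=e^{-\alpha}$.
\end{enumerate}
In our proof, step~1 becomes a binomial tail bound, step~2 becomes
Lemma~\ref{lem:repeats}, and steps~3 and~4 disappear, since one Reed--Solomon
code is used throughout.

\subsection{Two standard facts}

We rely on no earlier result about the torn paper channel, and only on the
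following two facts.

\begin{fact}[Reed--Solomon codes~\cite{RS,WB}]\label{fact:rs}
Let $M$ be a prime power and $1\le k\le M$. Encode a message in $\bF_M^k$,
viewed as a polynomial of degree less than $k$, by its values at all $M$
elements of $\bF_M$. The Berlekamp--Welch algorithm, applied to the unerased
coordinates, takes $O(M^3)$ field operations and recovers the message from any
$e$ errors and $f$ erasures with $2e+f\le M-k$.
\end{fact}

\begin{fact}[Hoeffding's inequality~\cite{H}]\label{fact:hoeffding}
If $B$ is a sum of $M$ independent $\{0,1\}$-valued random variables and $t>0$,
then $\Pr(B\ge\mathbb E[B]+t)\le e^{-2t^2/M}$.
\end{fact}

\section{Successive Extension of Rows}\label{sec:array}

We view the codeword as $M$ rows written one after another. A row consists of a
pilot of $L$ bits followed by $J$ symbols of $b$ bits each, and the $j$th
symbols of all rows form \emph{column} $j$.

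\begin{definition}\label{def:parameters}
Let
\[
b\triangleq4\lceil\log\log n\rceil,\qquad
M\triangleq2^b,\qquad
t\triangleq M^{3/4},\qquad
L\triangleq\lceil\log(2Mn)\rceil,\qquad
J\triangleq\Bigl\lfloor\frac{n/M-L}{b}\Bigr\rfloor .
\]
Let $q\triangleq(1-p_n)^{L+b-1}$ be the probability that a given interval of
$L+b$ bits is uncut, and let $k\triangleq\lfloor qM\rfloor-5t$.
\end{definition}

Here $t$ is an integer and $\log^4n\le M<16\log^4n$. Since
$L+b=(1+o(1))\log n$ and $t=o(M)$, we have
\begin{equation}\label{eq:limit}
q\longrightarrow e^{-\alpha}
\qquad\text{and}\qquad
k/M\longrightarrow e^{-\alpha}.
\end{equation}
From now on $n$ is large enough that $k\ge1$ and $J\ge1$.

\begin{definition}\label{def:windows}
Let $W\triangleq L+Jb$, so that $MW\le n$. For $r\in[M]$, \emph{row} $r$
consists of the positions $(r-1)W+1,\ldots,rW$. For $j\in[J]$, put
$s=(r-1)W+(j-1)b$ and
\[
\cK_{r,j}\triangleq\{s+1,\ldots,s+L\},\qquad
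\cS_{r,j}\triangleq\{s+L+1,\ldots,s+L+b\}.
\]
We call $\boldx[\cS_{r,j}]$ the $j$th \emph{symbol} of row $r$, the preceding
string $\boldx[\cK_{r,j}]$ its \emph{key}, and the interval
$\cK_{r,j}\cup\cS_{r,j}$ its \emph{window}.
\end{definition}

A window lies inside its row, so the $M$ windows of a column are disjoint.
Also, the key of the $j$th symbol is determined by the pilot and the first
$j-1$ symbols of its row.

\begin{example}
For illustration take $L=4$ and $b=2$, and suppose that the known part of some
row ends in $0110$. A fragment $1\,\underline{0110}\,01\,1$ suggests that the
next symbol is $01$. The suggestion can be wrong only if $0110$ also occurs
elsewhere in the codeword. If $01$ is confirmed by the column code, then the
next key of this row is $1001$.
\end{example}

\section{Encoding}\label{sec:encoding}

Identify $\bF_M$ with $\{0,1\}^b$. The code $\cC_n(\boldz)$ is specified by a
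\emph{shift} $\boldz\in\{0,1\}^n$, which is drawn uniformly at random once and
is known to the encoder and the decoder. A message
$\boldm=(\boldm^1,\ldots,\boldm^J)\in(\bF_M^k)^J$ is encoded in three steps.
\begin{enumerate}
\item Encode each $\boldm^j$ into a Reed--Solomon codeword
$\boldu^j\in\bF_M^M$, as in Fact~\ref{fact:rs}.
\item Form the array
\[
\begin{array}{c|c|c|c|c}
0^L&\boldu^1[1]&\boldu^2[1]&\cdots&\boldu^J[1]\\
\vdots&\vdots&\vdots&&\vdots\\
0^L&\boldu^1[M]&\boldu^2[M]&\cdots&\boldu^J[M]
\end{array}
\]
Concatenate its rows and append $n-MW$ zeros to obtain $\boldc\in\{0,1\}^n$.
\item Transmit $\boldx\triangleq\boldc\oplus\boldz$.
\end{enumerate}
For every $\boldz$ this map is injective. For every fixed message, $\boldx$ is
uniform on $\{0,1\}^n$ over the choice of $\boldz$.

\section{Column-by-Column Decoding}\label{sec:decoding}

The decoder first builds a lookup table $D$ from the fragments. For
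$\boldw\in\{0,1\}^L$, let $D(\boldw)$ be the lexicographically first
$\boldv\in\{0,1\}^b$ such that $\boldw\|\boldv$ is a substring of some
fragment. If there is no such $\boldv$, let $D(\boldw)$ be the erasure symbol
$\star$, with the convention that $\star$ is unchanged by $\oplus$.

\begin{algorithm}[H]
\caption{Decoding by successive extension}\label{alg:decode}
\begin{algorithmic}[1]
\STATE \textbf{Input:} The table $D$ and the shift $\boldz$.
\STATE In every row, copy the first $L$ bits of $\boldz$ into $\widehat\boldx$.
\FOR{$j=1$ to $J$}
\STATE Set $\boldy[r]\gets D(\widehat\boldx[\cK_{r,j}])\oplus\boldz[\cS_{r,j}]$
for every $r\in[M]$.
\STATE Decode $\boldy$ by Fact~\ref{fact:rs} to a message $\widehat\boldm^j$
with codeword $\widehat\boldu^j$; abort if this fails.
\STATE Set
$\widehat\boldx[\cS_{r,j}]\gets\widehat\boldu^j[r]\oplus\boldz[\cS_{r,j}]$
for every $r\in[M]$.
\ENDFOR
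\RETURN $(\widehat\boldm^1,\ldots,\widehat\boldm^J)$.
\end{algorithmic}
\end{algorithm}

Call the key $\boldx[\cK_{r,j}]$ \emph{repeated} if it equals
$\boldx[\mathcal I]$ for some interval $\mathcal I\ne\cK_{r,j}$, and call a
window \emph{broken} if the channel cuts one of its $L+b-1$ internal gaps. Let
$A_j$ be the number of rows whose $j$th key is repeated, and let $B_j$ be the
number of rows whose $j$th window is broken. These numbers depend only on
$\boldx$ and on the cuts, and not on the actions of the decoder.

\begin{lemma}\label{lem:correct}
If $2A_j+B_j\le M-k$ for every $j\in[J]$, then Algorithm~\ref{alg:decode}
returns $\boldm$.
\end{lemma}

\begin{proof}
The pilots in $\widehat\boldx$ are correct. Assume inductively that so are
columns $1,\ldots,j-1$. Then iteration $j$ looks up the true keys. If
$\boldy[r]=\star$, then no fragment contains the key of row $r$ followed by its
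symbol, so the window is broken. If $\boldy[r]\notin\{\star,\boldu^j[r]\}$,
then the key occurs in $\boldx$ followed by $b$ bits other than
$\boldx[\cS_{r,j}]$. That occurrence is not at $\cK_{r,j}$, so the key is
repeated. Thus $\boldy$ is $\boldu^j$ with at most $A_j$ errors and at most
$B_j$ erasures, and by Fact~\ref{fact:rs} both $\boldm^j$ and column $j$ are
recovered.
\end{proof}

\section{Rate Calculation and Reliable Decoding}\label{sec:analysis}

In the next two lemmas the message is fixed, and probabilities are over
$\boldz$ and the cuts.

\subsection{Repeated keys}

To rule out all repeats in a random word one would need keys of about
$2\log n$ bits, which would lower the rate to $e^{-2\alpha}$. We need only that
no column has many of them.

\begin{lemma}\label{lem:repeats}
For every $j\in[J]$, we have $\Pr(A_j\ge2t)\le2\cdot2^{-t}$.
\end{lemma}

\begin{proof}
If $A_j\ge2t$, then either $t$ keys of column $j$ each have a copy which starts
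further left, or $t$ of them each have a copy which starts further right.

Consider the first event. There are at most $(Mn)^t$ ways to choose the $t$
rows and the starting positions of the copies. Fix one such choice, and reveal
the uniform word $\boldx$ from left to right. The chosen keys occupy $tL$
distinct positions, and the bit at each of them must equal one specified bit
that was revealed earlier. Each such requirement is met with conditional
probability $1/2$, even if the copies overlap the keys or one another. Hence
the first event has probability at most $(Mn)^t2^{-tL}\le2^{-t}$. Revealing
$\boldx$ from right to left gives the same bound for the second event.
\end{proof}

\subsection{Broken windows and decoding error}

\begin{lemma}\label{lem:error}
For every message, Algorithm~\ref{alg:decode} fails with probability at most
$n^{1-\log n}$.
\end{lemma}

\begin{proof}
The windows of column $j$ are disjoint, so they are broken independently, each
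with probability $1-q$. By Fact~\ref{fact:hoeffding},
\[
\Pr\bigl(B_j\ge(1-q)M+t\bigr)\le e^{-2t^2/M}=e^{-2\sqrt M}.
\]
If $A_j<2t$ and $B_j<(1-q)M+t$, then $2A_j+B_j<M-qM+5t\le M-k$. By
Lemmas~\ref{lem:correct} and~\ref{lem:repeats} and a union bound over the
columns, the probability of failure is therefore at most
\[
J\bigl(2\cdot2^{-t}+e^{-2\sqrt M}\bigr)\le3J\,2^{-\sqrt M}\le n^{1-\log n},
\]
where we used $t\ge\sqrt M\ge\log^2n$ and $3J\le n$.
\end{proof}

\subsection{Rate calculation}

\begin{theorem}\label{thm:main}
Let $a_n\triangleq n^{(1-\log n)/2}$. The rate of $\cC_n(\boldz)$ does not
depend on $\boldz$ and tends to $e^{-\alpha}$. For every $\varepsilon>0$ and
all sufficiently large $n$,
\[
\Pr_{\boldz}\Bigl(P_e(\cC_n(\boldz))\le a_n\ \text{ and }\
R(\cC_n(\boldz))\ge e^{-\alpha}-\varepsilon\Bigr)\ge1-a_n .
\]
In particular, there are shifts $\boldz_n$ for which the codes
$\cC_n(\boldz_n)$ have vanishing error probability and rate tending to the
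capacity $e^{-\alpha}$.
\end{theorem}

\begin{proof}
A message has $Jkb$ bits, and $n/M-L-b<Jb\le n/M$. Since $M(L+b)=o(n)$, it
follows from~\eqref{eq:limit} that
\[
R(\cC_n(\boldz))=\frac kM\cdot\frac{MJb}{n}\longrightarrow e^{-\alpha}.
\]
Averaging Lemma~\ref{lem:error} over the messages gives
$\mathbb E_{\boldz}[P_e(\cC_n(\boldz))]\le a_n^2$. By Markov's inequality,
$P_e(\cC_n(\boldz))>a_n$ with probability at most $a_n$.
\end{proof}

\begin{proposition}\label{prop:time}
On a random access machine with $O(\log n)$-bit words, the code
$\cC_n(\boldz)$ can be constructed, encoded, and decoded in $O(n\log^8n)$ time.
\end{proposition}

\begin{proof}
Constructing the code amounts to drawing $\boldz$ and tabulating the arithmetic
of $\bF_M$. The latter takes time polynomial in $M$, hence polylogarithmic in
$n$. Encoding evaluates $J$ polynomials at $M$ points each, in $O(JM^2)$ time.
The fragments have at most $n$ substrings of length $L+b=O(\log n)$. Inserting
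them into a binary trie takes $O(n\log n)$ time, and so do the $MJ\le n$
queries to $D$. The $J$ Reed--Solomon decodings take
$O(JM^3)=O(nM^2)=O(n\log^8n)$ time.
\end{proof}

\begin{remark}
Lemma~\ref{lem:error} uses only that $1\le k\le qM-5t$. Given
$0<\varepsilon<e^{-\alpha}$, one may therefore take
$k=\lceil(e^{-\alpha}-\varepsilon/2)M\rceil$ for large $n$. The rate then tends
to $e^{-\alpha}-\varepsilon/2$, and the code depends on the channel only
through $\alpha$, as in~\cite{LR}. Like the guarantees of~\cite{LR,XW}, ours is
asymptotic, concerns the average error probability, and holds for a randomly
chosen shift.
\end{remark}

\end{document}
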